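\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\N}{N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\Fgal}{F^{\mathrm{gal}}}

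\title{Semistable compactifications of Hilbert modular varieties for $\Gamma_1(\fc,\fn)$ at primes dividing the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Throughout, $F$ is a totally real field of degree $d\ge 2$. We write $\fo$ for its integers, $\Delta_F$ for its discriminant, $\Fgal$ for its Galois closure and $\N$ for the absolute norm. Fix a fractional ideal $\fc$, and an ideal $\fn$ which is prime to $\Delta_F$ and divides neither $3$ nor $4$. Put $\Delta=\Delta_F\N(\fn)$.

Let $M$ be the variety over $\Q$ classifying $\fc$-polarized Hilbert--Blumenthal abelian varieties $A$ with an embedding $(\fo/\fn)(1)\hookrightarrow A$. It is the generic fibre of the scheme $M^1$ of \cite{Dim}. Let $M^*$ be its minimal compactification, and let $M_\Sigma$ be a smooth projective toroidal compactification, with boundary $\partial$. The fan $\Sigma$ is chosen in Section~\ref{charts}.

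Following Rapoport \cite{Ra} and Chai \cite{Ch}, Dimitrov \cite{Dim} extends both compactifications over $\Z[1/\N(\fn)]$. His toroidal model is smooth over $\Z[1/\Delta]$. This article concerns the primes dividing $\Delta$.

Call a prime number $p$ \emph{allowed} if
\begin{itemize}
\item[(a)] the prime-to-$p$ part of $\fn$ divides neither $3$ nor $4$;
\item[(b)] every prime $\fp\mid p$ with $\fp^2\mid\fn$ has $\N(\fp)=p$.
\end{itemize}
Condition (a) rigidifies the moduli problem in characteristic $p$. Condition (b) puts no bound on the exponents of primes of degree one. The primes $2$ and $3$ are not excluded. Let $B$ be the product of the primes which are not allowed; it divides $\N(\fn)$.

Let $\Qb$ be the completed maximal unramified extension of $\Q_p$, and fix a prime $\ell\ge13$ different from $p$. Denote by $K_{p,n}$ the smallest extension of $\Qb(\zeta_{p^n})$ over which the modular curve $X_1(\ell p^n)$ has stable reduction. Let $L_p$ be the compositum over $\Qb$ of
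\begin{itemize}
\item[--] the field $\Fgal$;
\item[--] the tame extensions of degree $\N(\fq)-1$, for $\fq\mid p$ with $v_\fq(\fn)=1$;
\item[--] the fields $K_{p,v_\fp(\fn)}$, for $\fp\mid p$ with $v_\fp(\fn)\ge2$.
\end{itemize}
We prove the following.
\begin{itemize}
\item[(1)] For some number field $K$, the pair $(M_\Sigma,\partial)$ has a regular, projective, semistable model over $\cO_K[1/B]$ (Theorem~\ref{global}).
\item[(2)] Let $p$ be allowed and $L/\Qb$ finite. Then $(M_\Sigma,\partial)$ has a proper log smooth model over $\cO_L$ with reduced special fibre \emph{if and only if} $L\supset L_p$ (Theorem~\ref{criterion}).
\item[(3)] Over such a field, $M^*$ has a canonical stable model, the $\Proj$ of a finitely generated log canonical ring (Theorem~\ref{minimal}).
\end{itemize}
One would like to remove condition (b). We have not done so: nothing is proved at $p$ when $\fn$ is divisible by the square of a prime above $p$ of residue degree greater than one.

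The closest earlier results are the following. Lan \cite{La1,La2} and Madapusi Pera \cite{MP} compactify models of arbitrary level defined by normalization, without resolving their interior singularities. Kottwitz and Wake \cite{KW} give finite flat models of level $\Gamma_1(p^n)$, which are not normal in general. At squarefree level, Pappas \cite{Pa} constructs Cohen--Macaulay models and Diamond \cite{Di2} compactifies them; Pappas and Rapoport \cite{PR2} develop the toric description of such levels. At $p\mid\Delta_F$, the smooth model is that of \cite{PR1,RX}, and we use it unchanged. For modular curves, Weinstein \cite{We} describes semistable models at all levels when $p$ is odd. Our contribution is the treatment of unbounded exponents in every dimension, together with the stable model and the exact field.

Passing between moduli spaces through one-dimensional $p$-divisible groups is a device of \cite{KM,Ca,HT}. To make it global we use the uniqueness of relative canonical models, as in \cite{KSB}. We first show that the stable model of a modular curve depends only on its truncated Barsotti--Tate group. We then construct charts at the cusps and in the interior, and glue them. The field $L_p$ is finally read off from the minimal compactification.

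\section{Weakly semistable models.}

In what follows $V$ is either the ring of integers of a finite extension of $\Qb$, or the local ring of a number field at a prime above $p$. We write $\varpi$ for a uniformizer, $\eta$ for the generic point, and $k=\overline{\mathbb F}_p$. When examining special fibres or complete local rings, we tacitly replace $V$ by its completed strict henselization. Normalization commutes with this regular base change.

\begin{defin}
Let $X$ be a normal flat $V$-scheme of finite type and $\partial$ a reduced horizontal divisor, possibly empty. Give $X$ the log structure defined by the open subset $X_\eta\setminus\partial$, and give $V$ its standard log structure.

We call $X$ \emph{weakly semistable} if it is an fs log scheme, log smooth over $V$, with reduced special fibre. We call it \emph{semistable} if \'etale locally it is smooth over
\[
V[x_1,\dots,x_s]/(x_1\cdots x_r-\varpi),
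\]
with $\partial$ defined by $x_{r+1}\cdots x_s$. In both cases $\omega_X$ denotes the top exterior power of the sheaf of relative log differentials.
\end{defin}

The terminology comes from \cite{AK}. We use three known facts.

\begin{itemize}
\item[(F1)] A weakly semistable scheme is saturated over $V$ \cite{Ts}. Hence weak semistability is preserved by products over $V$ and by extension of $V$, and $\omega_X$ commutes with such extensions. It is also preserved by smooth pullback.
\item[(F2)] Suppose $X$ is weakly semistable and $\partial=\emptyset$. Its normalization in an \'etale Galois cover of $X_\eta$ of degree prime to $p$ is Kummer \'etale over $X$, hence log smooth over $V$ \cite[Thm.~7.6]{Il2}.
\item[(F3)] For the same $X$, there is an integer $e\ge1$ with the following property. After any finite extension of ramification index divisible by $e$, some log blow-up of $X$ is semistable. This is the subdivision theorem of \cite[Ch.~III]{KKMS}, in the form proved in \cite{Sa}. The blow-up is an isomorphism over the smooth locus and has a relatively ample vertical divisor.
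\end{itemize}

\begin{lemma}\label{unique}
Let $\pi_i:X_i\to S$, $i=1,2$, be proper morphisms of $V$-schemes, with $X_i$ weakly semistable. Suppose their generic fibres are identified over $S$, compatibly with the boundaries. Then
\[
\pi_{1*}\omega_{X_1}^{r}=\pi_{2*}\omega_{X_2}^{r}\qquad(r\ge0).
\]
If both $\omega_{X_i}$ are ample over $S$, the identification extends uniquely to an isomorphism $X_1\cong X_2$.
\end{lemma}

\begin{proof}
We may take $S$ affine. A section $s$ of $\omega_{X_1}^r$ is regular on $X_{2,\eta}$. By normality, it extends to $X_2$ if it is regular at each generic point $\xi$ of the special fibre.

Properness gives a morphism $g:\Spec\cO_{X_2,\xi}\to X_1$. Its generic point lands where the log structure is trivial. The log structure on the source consists of all nonzero functions, so $g$ is a morphism of log schemes over $V$. Log differentials therefore pull back to log differentials, and $s$ is regular at $\xi$.

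Symmetry gives the equality. The last assertion follows by taking the relative $\Proj$.
\end{proof}

\section{A descent theorem for the stable modular curve.}\label{curve}

Fix $n\ge2$. Let $U$ be the $V$-scheme classifying elliptic curves $E$ with an embedding of $\mu_\ell$. Its compactification $\overline U$ is smooth of genus at least two. Adding an embedding of $\mu_{p^n}$ gives a cover $\overline U_n\to\overline U_\eta$, and $\overline U_n\cong X_1(\ell p^n)$.

In this section we assume that $\zeta_{p^n}\in V$ and that $\overline U_n$ has a stable model $\overline\cC$ over $V$. The cover extends to a morphism $\pi:\overline\cC\to\overline U$ \cite[Prop.~4.4]{LL}. Put $\cC=\pi^{-1}(U)$.

Let $\overline U(p^n)$ be the compactified curve of Drinfeld bases with Weil pairing $\zeta_{p^n}$. By \cite[10.9, 12.6, 13.7.6]{KM}, its special fibre is reduced, and smooth away from the supersingular points. Its components are indexed by $\mathbb P^1(\Z/p^n)$, the index at an ordinary point being the kernel of $(\Z/p^n)^2\to E(k)$. Each component is a smooth Igusa curve with exactly one point above each supersingular point of $U$.

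The normalization of $\overline U$ in $\overline U_n$ is a quotient of $\overline U(p^n)$. It is therefore smooth away from the supersingular points \cite[Prop.~10.3.48]{Liu}. By Lemma~\ref{unique}, $\overline\cC$ agrees with it there. In particular, \emph{away from the supersingular fibres, $\overline\cC$ is finite over $\overline U$ and smooth over $V$}.

Let $R$ be the divisor of the map $\pi^*\omega_U\to\omega_\cC$. It is a vertical Cartier divisor, ample over $U$. We use the same letter for its closure in $\overline\cC$. If $\lambda$ is the Hodge bundle, the Kodaira--Spencer isomorphism gives
\begin{equation}\label{kscurve}
\omega_{\overline\cC}(\text{cusps})\cong\lambda^2(R).
\end{equation}
This bundle has positive degree on every component of $\overline\cC_k$.

For a $V$-scheme $S$, let $\mathcal B_n(S)$ be the groupoid of truncated Barsotti--Tate groups of level $n$ and height two whose fibres in characteristic $p$ have dimension one.

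\begin{prop}\label{descent}
To each $G\in\mathcal B_n(S)$ one can attach a proper $S$-scheme $\cC(G)$, with a relatively ample line bundle and a section of it. The construction commutes with isomorphisms and base change. For $G=E[p^n]$ over $U$ it gives $\cC$, the bundle $\cO(R)$ and its canonical section. Over $S_\eta$ it gives the scheme of embeddings $\mu_{p^n}\hookrightarrow G$.
\end{prop}

\begin{proof}
The morphism $U\to\mathcal B_n$ is representable by $\Isom$ schemes. We claim that it is smooth and surjective. This is clear in characteristic zero.

In characteristic $p$, any infinitesimal lifting of $E[p^n]$ extends to a lifting of $E[p^\infty]$ \cite[Thm.~4.4]{Il1}, hence to a lifting of $E$ by Serre--Tate. This proves smoothness. By the same reference, every geometric point of $\mathcal B_n$ extends to a $p$-divisible group. There are two such groups of height two and dimension one, and both come from elliptic curves. This proves surjectivity.

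Put $W=U\times_{\mathcal B_n}U$. Both projections to $U$ are smooth. The two pullbacks of $\cC$ to $W$ are thus weakly semistable and proper over $W$, with relatively ample canonical bundles. Their generic fibres classify embeddings of $\mu_{p^n}$ in the same group. By Lemma~\ref{unique} the two pullbacks are isomorphic.

The isomorphism satisfies the cocycle condition, since it does so on the generic fibre. It also respects $R$: both pullbacks of $R$ equal the divisor of the pullback map on $\omega_W$. Since $\cO(R)$ is relatively ample, the descent datum is effective.
\end{proof}

Let $I$ be the normalization of a component of $\overline\cC_k$ dominating $\overline U_k$. Let $m_I$ be the multiplicity of $R$ along that component. Write $\Ha$ for the Hasse invariant, a section of $\lambda^{p-1}$ on the special fibre.

\begin{lemma}\label{igusa}
There is a rational number $c_I>-2$ such that
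\[
(R-m_I\dv\varpi)|_I=\frac{c_I}{p-1}\,\dv(\Ha|_I).
\]
\end{lemma}

\begin{proof}
Both divisors are supported above the supersingular points. The curve $I$ is dominated by a component of $\overline U(p^n)_k$, so it has exactly one point above each of them.

Let $x,x'\in U(k)$ be supersingular. There is an isomorphism $E_x[p^\infty]\cong E_{x'}[p^\infty]$ respecting the Weil pairings, because the reduced norm maps the units of the maximal quaternion order onto $\Z_p^\times$. By Serre--Tate it identifies the complete local rings of $U$ at $x$ and $x'$.

It identifies the pullbacks of $\overline U(p^n)$ to these rings and preserves the indices of the components. By Proposition~\ref{descent} it also identifies the pullbacks of $\cC$ and $R$. It therefore matches the two branches of $I$, and on them the two divisors in the statement.

The ratio of their multiplicities is thus independent of $x$. This defines $c_I$. By \eqref{kscurve}, $(2+c_I)\deg_I\lambda>0$, so $c_I>-2$.
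\end{proof}

\section{Local charts at the cusps.}\label{charts}

Fix a projective fan $\Sigma_0$ admissible for the full Hilbert modular group, and hence for every level. Let $\Sigma$ be any smooth projective refinement admissible for $\Gamma_1(\fc,\fn)$. Their convex support functions define boundary divisors $D_0$ and $D$ on $M_\Sigma$. We choose signs so that $D_0$ comes from a divisor on $M_{\Sigma_0}$ ample over $M^*$, and $D$ is ample over $M_{\Sigma_0}$.

From now on $p$ is allowed. We may take $\fc$ prime to $p$. Write
\[
\fn=\fm\prod_{\fp\mid p}\fp^{n_\fp},\qquad (\fm,p)=1,\qquad n=\max n_\fp .
\]
Let $Y$, $\overline Y$ and $Y^*$ be the moduli scheme of level $\fm$ over $V$, its toroidal compactification for $\Sigma_0$, and its minimal compactification. We need the following from \cite[Thms.~7.2, 7.7, 8.6 and Prop.~7.6]{Dim}.

The universal abelian scheme extends to a semi-abelian scheme on the proper scheme $\overline Y$. Let $\uo$ be its Hodge bundle and put $\lambda=\det\uo$. A power of $\lambda$ comes from an ample bundle on $Y^*$. At a boundary point, the complete local ring of $\overline Y$ is that of a toric scheme $\Spec V[\Xi\cap\check\sigma]$. Over this ring the abelian scheme is a Mumford quotient $(\Gm\otimes\mathfrak a^*)/q(\mathfrak b)$, where $\Xi$ is a lattice containing $\mathfrak{ab}$.

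Let $Z$ be the non-ordinary locus in the special fibre of $Y$. The Hasse invariant of a torus is invertible, so $Z$ is closed in $\overline Y$ and in $Y^*$.

\begin{prop}\label{boundary}
Suppose $\zeta_{p^n}\in V$. There is a normal projective model $\overline N\to\overline Y$ of $M_\Sigma$ with the following properties.

{\rm(i)} Over $Y$ it is the normalization of $Y$ in $M$.

{\rm(ii)} Near its boundary it is smooth over $V$, and the boundary has relative normal crossings.

{\rm(iii)} The bundle $\lambda^a(bD_0+D)$, formed with the closures of $D_0$ and $D$, is ample for $a\gg b\gg0$.
\end{prop}

\begin{proof}
Let $\overline N_0$ be the normalization of $\overline Y$ in $M$. Its generic fibre is $M_{\Sigma_0}$.

On a boundary chart, $A[p^n]$ is the torsion of the $1$-motive $[\mathfrak b\to\Gm\otimes\mathfrak a^*]$. This $1$-motive is defined over the torus $S=\Spec V[\Xi]$. Its $p^n$-torsion becomes constant on the Galois cover of $S_\eta$ with character lattice $p^{-n}\Xi$. On the chart, the cover $M\to Y_\eta$ is therefore pulled back from a disjoint union of tori, with character lattices
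\[
\Xi\subset\Xi'\subset p^{-n}\Xi .
\]
Normalization commutes with completion for excellent rings. Hence the boundary charts of $\overline N_0$ are the schemes $\Spec V[\Xi'\cap\check\sigma]$.

The map $M_\Sigma\to M_{\Sigma_0}$ is the normalized blow-up of an ideal which is monomial in these charts. Its schematic closure in $\overline N_0$ is defined by the same monomials. Let $\overline N$ be the normalized blow-up of that closure. Its charts are the toric schemes of the cones of $\Sigma$, which gives (i) and (ii).

By construction $D$ is ample over $\overline N_0$. The divisor $D_0$ on $\overline N_0$ is ample over $Y^*$, by the projectivity theorem for toroidal compactifications (\cite[V.5]{FC}, \cite{La2}) applied to $\overline Y$. This gives (iii).
\end{proof}

\begin{defin}
We call $V$ \emph{large} if its fraction field contains $\Fgal$, $\zeta_{p^n}$ and the elements $p^{1/(\N(\fq)-1)}$ for $n_\fq=1$, and if the curves $X_1(\ell p^{n_\fp})$ for $n_\fp\ge2$ have stable reduction over $V$.
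\end{defin}

For $L/\Qb$ finite, $\cO_L$ is large exactly when $L\supset L_p$.

\section{Local charts in the interior.}\label{interior}

In this section $p\nmid\Delta_F$ and $V$ is large. Then $Y$ is smooth. We have $\uo=\bigoplus_{\fp\mid p}\uo_\fp$, and we put $\lambda_\fp=\det\uo_\fp$.

\subsubsection*{Primes of exponent one.}

Suppose $n_\fq=1$ and $\N(\fq)=p^f$. Let $Y_0(\fq)\to Y$ classify the isotropic $\fo$-stable finite flat subgroups $H\subset A[\fq]$ of order $p^f$. Put $A'=A/H$. Let $Y'$ be the moduli scheme to which $A'$ belongs, and mark its Hodge bundles with a prime.

Decompose $\uo_\fq$ into eigenlines $\uo_i$, $1\le i\le f$. The isogeny $A\to A'$ and its complementary isogeny give maps
\[
u_i:\uo_i'\to\uo_i,\qquad v_i:\uo_i\to\uo_i',\qquad u_iv_i=p.
\]
We recall the following from \cite{Pa} and \cite[\S2]{GK}. The map $Y_0(\fq)\to Y$ is projective, and $Y_0(\fq)\to Y\times Y'$ is finite and unramified. Above $Y\setminus Z$, the scheme $Y_0(\fq)$ is finite over $Y$ and smooth over $V$. The deformation ring of $(A[\fq^\infty],H)$ at a $k$-point is a completed tensor product over $i$. Its $i$th factor is
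\[
V[[u_i,v_i]]/(u_iv_i-p)
\]
if $u_i$ and $v_i$ both vanish at the point, and $V[[t]]$ otherwise.

By Raynaud's classification \cite{Ray}, the Cartier dual $H^D$ is locally given by equations $x_i^p=\delta_ix_{i+1}$. Comparing cotangent modules shows that the $\delta_i$ are the $v_i$, up to units and reindexing. On the generic fibre, an isomorphism $(\fo/\fq)(1)\cong H$ amounts to a generator of $H^D$. The cover classifying these is therefore locally given by
\begin{equation}\label{raynaud}
x^{p^f-1}=(\text{unit})\cdot\prod_i v_i^{\,p^{a_i}},
\end{equation}
where the $a_i$ run through $0,\dots,f-1$.

Put $R_\fq=\sum_i\dv v_i$. Then
\begin{equation}\label{iwahori}
\cO(R_\fq)\cong\lambda'_\fq\otimes\lambda_\fq^{-1}\cong\lambda'\otimes\lambda^{-1}.
\end{equation}
This bundle is ample over $Y$, since $\lambda'$ is ample on $Y'$ and the map to $Y\times Y'$ is finite.

\subsubsection*{The model.}

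If $n_\fp\ge2$, condition (b) gives $A[\fp^{n_\fp}]\in\mathcal B_{n_\fp}(Y)$. Proposition~\ref{descent} then provides a projective $Y$-scheme $\cC(A[\fp^{n_\fp}])$. Let $R_\fp$ be the zero locus of its section. If $n_\fp=0$, put $R_\fp=0$.

Let $X_0$ be the fibre product over $Y$ of the schemes $Y_0(\fq)$ for $n_\fq=1$ and $\cC(A[\fp^{n_\fp}])$ for $n_\fp\ge2$. Then $M\to X_{0,\eta}$ is a torsor under $\prod_{n_\fq=1}(\fo/\fq)^\times$. Let $X$ be the normalization of $X_0$ in $M$, and let $\pi:X\to Y$ be the projection.

\begin{prop}\label{open}
{\rm(i)} The scheme $X$ is weakly semistable, with empty boundary.

{\rm(ii)} Above $Y\setminus Z$ it is finite over $Y$ and smooth over $V$.

{\rm(iii)} The divisor of $\pi^*\omega_Y\to\omega_X$ is $R_X=\sum_{\fp\mid p}R_\fp$. It is ample over $Y$.
\end{prop}

\begin{proof}
By Serre--Tate, the complete local ring of $Y$ at a $k$-point is the completed tensor product of the deformation rings of the groups $A[\fp^\infty]$ with their $\fo$-actions. Imposing $H$ changes only the factor at $\fq$.

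If $n_\fp\ge2$, the factor at $\fp$, with its universal $p$-divisible group, is a complete local ring of $U$. By Proposition~\ref{descent}, passing to $\cC(A[\fp^{n_\fp}])$ replaces this factor by a complete local ring of $\cC$.

Thus the complete local rings of $X_0$ are completed tensor products of rings $V[[t]]$ and $V[[u,v]]/(uv-\varpi^a)$. By Artin approximation and (F1), $X_0$ is weakly semistable. By (F2), $X\to X_0$ is Kummer \'etale.

At a generic point of the special fibre, $X_0$ is smooth, so each $v_i$ is a unit or $p$ times a unit. Since $p$ is a $(p^f-1)$th power in $V$, equation \eqref{raynaud} shows that $X\to X_0$ is \'etale there. As $X$ is normal, its special fibre is reduced. This proves (i).

The same argument shows that $X\to X_0$ is \'etale over the whole smooth locus. Above $Y\setminus Z$, the scheme $X_0$ is finite over $Y$ and smooth over $V$. This proves (ii).

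Since $X\to X_0$ is log \'etale, we may compute the divisor in (iii) on $X_0$. By the product decomposition, we may do so one factor at a time. For $n_\fp\ge2$ the contribution is $R_\fp$, by definition.

For $n_\fq=1$ the formula is a form of Diamond's Kodaira--Spencer isomorphism \cite[Thm.~A]{Di1}. It can be checked on the smooth locus as follows. Let $\kappa_i$ and $\kappa_i'$ be the Kodaira--Spencer images of generators of $\uo_i^2$ and $(\uo_i')^2$. They generate the differentials of the factor at $\fq$, because the map to $Y\times Y'$ is unramified. Functoriality gives $u_i\kappa_i=v_i\kappa_i'$ up to a unit. One of $u_i,v_i$ is a unit, so the $\kappa_i/v_i$ form a basis. The contribution is therefore $\sum_i\dv v_i$.

Finally, $R_X$ is a sum of relatively ample divisors from the factors of $X_0$, pulled back by a finite map.
\end{proof}

\section{Semistable toroidal compactifications.}

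\begin{theo}\label{local}
Let $p$ be allowed and $V$ large. Then $(M_\Sigma,\partial)$ has a projective weakly semistable model $\overline X$ over $V$. It is smooth near its boundary, which has relative normal crossings. The universal abelian scheme extends to a semi-abelian scheme on $\overline X$.
\end{theo}

\begin{proof}
Suppose $p\nmid\Delta_F$. Above $Y\setminus Z$, both $X$ and $\overline N$ are the normalization of $Y$ in $M$. Glue $X$ to the part of $\overline N$ above $\overline Y\setminus Z$, and call the result $\overline X$.

The map $\overline X\to\overline N$ is proper, since this can be checked over $Y$ and over $\overline Y\setminus Z$. The closure of $R_X$ is Cartier, because $\overline X$ is smooth near the boundary. It is ample over $\overline N$. The assertions follow from Propositions~\ref{boundary} and~\ref{open}, the semi-abelian scheme being pulled back from $\overline Y$.

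Suppose $p\mid\Delta_F$, so that $\fm=\fn$. Order the embeddings $\tau_1,\dots,\tau_d$ of $F$ in $\Fgal$. Let $\overline X\to\overline N$ classify complete $\fo$-stable flags in $\uo$ whose $j$th graded piece has $\fo$-action $\tau_j$. This morphism is projective. Over $Y$ it is the Pappas--Rapoport splitting model, which is smooth (\cite{PR1}, \cite[Thm.~2.9]{RX}). It is an isomorphism wherever $\uo$ is invertible over $\fo\otimes\cO$, and in particular near the boundary.
\end{proof}

\begin{theo}\label{global}
There are a number field $K$ and a regular projective scheme $\mathcal M$ over $\cO_K[1/B]$, with generic fibre $M_{\Sigma,K}$, having the following properties.

{\rm(i)} With the closure of $\partial$ as boundary, $\mathcal M$ is semistable at every prime.

{\rm(ii)} It carries a semi-abelian scheme extending the universal abelian scheme.

{\rm(iii)} Over $\cO_K[1/\Delta]$ it is the base change of the compactification of \cite{Dim}.
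\end{theo}

\begin{proof}
By the stable reduction theorem for curves, there is a number field $K_0\supset\Fgal$ whose local rings above the allowed divisors of $\N(\fn)$ are large. Apply (F3) to the finitely many resulting schemes $X$. Choose $K/K_0$ so that its ramification indices above these primes are divisible by all the integers $e$ obtained.

Let $v$ be a prime of $K$ dividing $\N(\fn)$ but not $B$. Over $\cO_{K,v}$ we get a semistable log blow-up of the base change of $X$. It is unchanged above $Y\setminus Z$, so it glues to the boundary charts as before. The result is a semistable model $\overline X_v\to\overline N_v$, with a relatively ample vertical divisor. Consequently $\overline X_v$ is the blow-up of $\overline N_v$ in an ideal $\mathcal I_v$ containing a power of $v$.

Glue the schemes $\overline N_v$, along their generic fibre, to the compactification of \cite{Dim} over $\cO_K[1/\N(\fn)]$. The result is projective, since the bundles of Proposition~\ref{boundary}(iii) are defined on all the pieces. The semi-abelian schemes glue as well.

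Over this scheme form the scheme of flags used in Theorem~\ref{local}, for one fixed ordering of the embeddings. This projective modification changes nothing away from $\Delta_F$, and gives a smooth scheme at the primes dividing $\Delta_F$. Finally blow up the product of the ideals $\mathcal I_v$. This is $\mathcal M$.
\end{proof}

\section{The stable minimal compactification and its field.}

\subsubsection*{Positivity.}

Suppose first that $p\nmid\Delta_F$ and $V$ is large. We keep the notation $R_\fp$ and $R_X$ for the closures in $\overline X$. The logarithmic Kodaira--Spencer isomorphism \cite{Ra,FC} identifies $\omega_{\overline Y}$ with $\lambda^2$. The map $\overline X\to\overline Y$ is log \'etale on the generic fibre, and every component of $\overline X_k$ meets $X$. Proposition~\ref{open} therefore gives
\begin{equation}\label{ks}
\omega_{\overline X}\cong\lambda^2(R_X).
\end{equation}

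Choose a rational number $0<\varepsilon\le1$ such that $\varepsilon\le2+c_I$ for all the curves $I$ of Lemma~\ref{igusa}, at all the levels $n_\fp\ge2$.

\begin{lemma}\label{nef}
Let $T$ be a smooth proper connected curve over $k$, with a morphism $T\to\overline X_k$ whose image meets $X$. For every $\fp\mid p$,
\[
\deg_T R_\fp+(2-\varepsilon)\deg_T\lambda_\fp\ge0 .
\]
\end{lemma}

\begin{proof}
Let $G/T$ be any semi-abelian scheme with $\fo$-action and abelian generic fibre. Divide $G$ by the $\fp$-part of the kernel of the $j$th Frobenius. The Hodge bundle of the quotient has degree
\[
p^j\deg\lambda_\fp(G)+\sum_{\fp'\ne\fp}\deg\lambda_{\fp'}(G).
\]
This degree is nonnegative for all $j$ \cite[V.2]{FC}. Hence $\deg\lambda_\fp(G)\ge0$, which settles the case $n_\fp=0$.

Suppose $n_\fp=1$. On a boundary chart, $H$ either lies in the torus or consists of division points of the periods. In both cases $A/H$ is again a Mumford quotient, and $A\to A/H$ comes from an isogeny of split tori. Thus \eqref{iwahori} extends across the boundary, with the Hodge bundles of the semi-abelian extensions. The expression in the lemma equals $\deg\lambda'_\fp+(1-\varepsilon)\deg\lambda_\fp$, which is nonnegative.

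Suppose $n_\fp\ge2$ and $A[\fp^\infty]$ is generically supersingular on $T$. Then $T$ avoids the boundary, and $A[\fp^\infty]$ is a one-dimensional formal group of constant height two. By Lazard's theorem it becomes constant on a projective limit of finite \'etale covers (\cite{Laz}, \cite[Ch.~II]{HT}). So $A[\fp^{n_\fp}]$ is constant on one such cover. By Proposition~\ref{descent}, that cover maps to a fibre of $\cC\to U$, and $\cO(R_\fp)$ is the pullback of the ample bundle $\cO(R)$ on this fibre. Hence $\deg_TR_\fp\ge0$.

Finally suppose $n_\fp\ge2$ and $A[\fp^\infty]$ is generically ordinary on $T$. Let $\Ha_\fp$ be its Hasse invariant. Near a point where $\Ha_\fp\ne0$, including a boundary point, $R_\fp$ is a multiple $m\dv\varpi$ of the special fibre. The integer $m$ is the same at all such points of $T$. So $(R_\fp-m\dv\varpi)|_T$ is a divisor supported on the zeros of $\Ha_\fp$.

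Let $t$ be such a zero. Lift $\Spec\widehat\cO_{T,t}\to\mathcal B_{n_\fp}$ to $U$, using smoothness and surjectivity. We obtain a map to $\cC_k$ whose generic point is ordinary and whose closed point is supersingular. It dominates a component, and so factors through one of the curves $I$, with $m_I=m$. By Lemma~\ref{igusa},
\[
\ord_t(R_\fp-m\dv\varpi)=\frac{c_I}{p-1}\ord_t\Ha_\fp
\ge\frac{\varepsilon-2}{p-1}\ord_t\Ha_\fp .
\]
Summing over $t$ proves the lemma.
\end{proof}

\subsubsection*{The stable model.}

\begin{theo}\label{minimal}
Let $p$ be allowed, let $L/L_p$ be finite, and put $V=\cO_L$. For a proper weakly semistable model $\mathcal Z$ of $(M_\Sigma,\partial)$ over $V$, set
\[
\Lambda=\bigoplus_{r\ge0}\mathrm H^0(\mathcal Z,\omega_{\mathcal Z}^r).
\]
Its $r$th term is a lattice in the Hilbert modular forms of parallel weight $2r$.

{\rm(i)} The algebra $\Lambda$ is independent of $\mathcal Z$, commutes with finite extension of $L$, and is finitely generated over $V$.

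{\rm(ii)} The scheme $X^*=\Proj\Lambda$ is a normal projective model of $M^*$ with reduced special fibre.

{\rm(iii)} If $p\nmid\Delta_F$, the complement of the cusps in $X^*$ is the weakly semistable scheme $X$.
\end{theo}

\begin{proof}
Independence and base change follow from Lemma~\ref{unique} and (F1). We may therefore take $\mathcal Z=\overline X$.

Suppose $p\nmid\Delta_F$. Glue $X$ to the normalization of $Y^*\setminus Z$ in $M$. This gives a normal model $X^\dagger$ of $M^*$, proper over $Y^*$, and a proper birational map $\rho:\overline X\to X^\dagger$.

The fibre of $\rho$ over a closed cusp is connected and lies in the smooth locus. Hence $R_X$ is a multiple of $\dv\varpi$ in a neighbourhood of that fibre. It follows that $R_X$ descends to a Cartier divisor on $X^\dagger$. This divisor is ample over $Y^*$: over $Y$ we use Proposition~\ref{open}, and over $Y^*\setminus Z$ the map is finite. In additive notation, $R_X+a\lambda$ is thus ample for $a\gg0$.

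Every curve in $X^\dagger_k$ meets $X$, since the cusps form a finite set. Summing Lemma~\ref{nef} over $\fp$ shows that $R_X+(2-\varepsilon)\lambda$ is nef on $X^\dagger_k$. The class $R_X+2\lambda$ is a positive combination of this nef class and the preceding ample class. It is therefore ample on the special fibre, and hence over $V$.

By \eqref{ks}, a power of $\omega_{\overline X}$ is the pullback of an ample bundle on $X^\dagger$. Also $\rho_*\cO_{\overline X}=\cO_{X^\dagger}$. So $\Lambda$ is finitely generated and $\Proj\Lambda=X^\dagger$.

Suppose $p\mid\Delta_F$. The special fibre of $\overline X$ is smooth and connected, so every vertical divisor is principal. The Kodaira--Spencer isomorphism on the generic fibre then gives $\omega_{\overline X}\cong\lambda^2$. Again $\Lambda$ is finitely generated, and $\Proj\Lambda$ is the normalization of $Y^*$.

In both cases $X^*$ is normal, and $\overline X\to X^*$ is an isomorphism over its points of codimension one. Its special fibre is therefore reduced.
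\end{proof}

\subsubsection*{The exact field.}

\begin{theo}\label{criterion}
Let $p$ be allowed and $L/\Qb$ finite. The pair $(M_\Sigma,\partial)$ has a proper weakly semistable model over $\cO_L$ if and only if $L\supset L_p$.
\end{theo}

\begin{proof}
Sufficiency is Theorem~\ref{local}. Conversely, let $\mathcal Z$ be such a model.

Suppose $p\mid\Delta_F$. The nearby cycle sheaves of a saturated log smooth model have trivial inertia action. Hence inertia acts unipotently on $\mathrm H^2(M_{\overline L},\Q_\ell(1))$; see \cite[\S3]{Na} and \cite[\S8]{Il2}. It permutes the Chern classes of the $d$ eigenlines of $\uo$ through its action on the embeddings of $F$. These classes are linearly independent for $d\ge2$ \cite[III.6]{Fr}. A unipotent permutation is trivial, so $\Fgal\subset L$, as required.

Suppose now $p\nmid\Delta_F$. Choose a finite Galois extension $L'/L$ containing $L_p$, and put $\Gamma=\Gal(L'/L)$. Form $X\subset X^*$ over $\cO_{L'}$. By (F1) and Theorem~\ref{minimal},
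\[
X^*=\Proj\Big(\bigoplus_{r\ge0}\mathrm H^0(\mathcal Z,\omega_{\mathcal Z}^r)\Big)\otimes_{\cO_L}\cO_{L'} .
\]
The action of $\Gamma$ on $M_{L'}$ therefore extends to $X$. Since $L$ and $L'$ have the same residue field, \emph{this action is trivial on $X_k$}.

We will use that $Y_k$ has both ordinary and superspecial points \cite{GO}.

Let $n_\fq=1$ and $\N(\fq)=p^f$. Take $A$ superspecial and let $H$ be the $\fq$-part of the kernel of Frobenius. All the $u_i$ and $v_i$ vanish at this point. By the description of its local ring, there is a $k$-point of $Y_0(\fq)$ near which one $v_i$ is $p$ times a unit and the others are units.

Choose Raynaud coordinates near that point over $\cO_L$, and choose a point of $X_k$ above it. Let $\theta\in L'$ satisfy $\theta^{p^f-1}=p$. By \eqref{raynaud} and normality, $x/\theta^{p^{a_i}}$ is a unit at the chosen point. An element $\gamma\in\Gamma$ multiplies it by $(\theta/\gamma\theta)^{p^{a_i}}$. This root of unity reduces to $1$, and $\theta/\gamma\theta$ has order prime to $p$. Thus $\gamma\theta=\theta$, and $\theta\in L$.

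Let $n_\fp\ge2$. Consider the scheme
\[
W=\Isom\big(A[\fp^{n_\fp}],E[p^{n_\fp}]\big)
\]
over $Y\times U$, which is defined over $\cO_L$. It is smooth over $Y$. It maps onto $U$, because both the ordinary and the supersingular group occur on $Y_k$.

Proposition~\ref{descent} gives a morphism $X\times_YW\to\cC$. It is surjective, since $W\to U$ and $X\to\cC(A[\fp^{n_\fp}])$ are surjective. It is $\Gamma$-equivariant, since this holds on the generic fibre. Consequently $\Gamma$ acts trivially on $\overline\cC_k$. The modular curve therefore has stable reduction over $L$ \cite[Thm.~10.4.44]{Liu}.

The calculation of Proposition~\ref{boundary}, applied to the Tate curve, shows that the cusps of $\overline\cC$ are disjoint sections. Hence $\Gamma$ fixes all the cusps. Their field of definition contains the maximal real subfield of $\Q(\zeta_{\ell p^{n_\fp}})$. Since $\zeta_\ell\in L$, it follows that $\zeta_{p^{n_\fp}}\in L$. Thus $K_{p,n_\fp}\subset L$, and $L\supset L_p$.
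\end{proof}

\subsubsection*{Examples.}

\noindent (i) Suppose $\fn$ is a squarefree ideal times an arbitrary product of primes of degree one. Suppose also that it has two prime factors with distinct residue characteristics at least $5$. Then $B=1$, and Theorem~\ref{global} gives a semistable compactification over the whole of $\cO_K$.

\smallskip
\noindent (ii) Let $p$ be allowed and totally split, with $\fn=p^n\fm$ and $n\ge2$. Then $L_p=K_{p,n}$, whatever $F$ is. In particular, Theorem~\ref{criterion} shows that $K_{p,n}$ does not depend on $\ell$. The fibre of $X\to Y$ over a superspecial point is the product of $d$ copies of a supersingular fibre of $\cC\to U$.

\smallskip
\noindent (iii) Let $p$ be allowed and inert, with $\fn=p\fm$. Then $L_p$ is the tame extension of degree $p^d-1$. It is strictly larger than $\Qb(\zeta_p)$, which already suffices for the charts at the cusps.

\smallskip
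\noindent (iv) At an allowed prime $p\mid\Delta$, a ramified extension is necessary in all cases but one. The exception is $p=2$, with $2\nmid\Delta_F$ and the $2$-part of $\fn$ a product of distinct primes of norm $2$.

\begin{thebibliography}{99}

\bibitem{AK} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic $0$}, Invent. Math. 139 (2000).

\bibitem{Ca} H.~Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math. 59 (1986).

\bibitem{Ch} C.-L.~Chai, \emph{Arithmetic minimal compactification of the Hilbert--Blumenthal moduli spaces}, Ann. of Math. 131 (1990).

\bibitem{Di1} F.~Diamond, \emph{Kodaira--Spencer isomorphisms and degeneracy maps on Iwahori-level Hilbert modular varieties: the saving trace}, arXiv:2111.10160.

\bibitem{Di2} F.~Diamond, \emph{Compactifications of Iwahori-level Hilbert modular varieties}, arXiv:2211.06922.

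\bibitem{Dim} M.~Dimitrov, \emph{Compactifications arithm\'etiques des vari\'et\'es de Hilbert et formes modulaires de Hilbert pour $\Gamma_1(\fc,\fn)$}, in Geometric Aspects of Dwork Theory, de Gruyter, 2004; arXiv:math/0212071.

\bibitem{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of Abelian Varieties}, Springer, 1990.

\bibitem{Fr} E.~Freitag, \emph{Hilbert Modular Forms}, Springer, 1990.

\bibitem{GK} E.~Goren and P.~Kassaei, \emph{Canonical subgroups over Hilbert modular varieties}, J. Reine Angew. Math. 670 (2012).

\bibitem{GO} E.~Goren and F.~Oort, \emph{Stratifications of Hilbert modular varieties}, J. Algebraic Geom. 9 (2000).

\bibitem{HT} M.~Harris and R.~Taylor, \emph{The Geometry and Cohomology of Some Simple Shimura Varieties}, Ann. of Math. Studies 151, 2001.

\bibitem{Il1} L.~Illusie, \emph{D\'eformations de groupes de Barsotti--Tate}, Ast\'erisque 127 (1985).

\bibitem{Il2} L.~Illusie, \emph{An overview of the work of K.~Fujiwara, K.~Kato, and C.~Nakayama on logarithmic \'etale cohomology}, Ast\'erisque 279 (2002).

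\bibitem{KM} N.~Katz and B.~Mazur, \emph{Arithmetic Moduli of Elliptic Curves}, Ann. of Math. Studies 108, 1985.

\bibitem{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal Embeddings I}, Lecture Notes in Math. 339, 1973.

\bibitem{KSB} J.~Koll\'ar and N.~Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988).

\bibitem{KW} R.~Kottwitz and P.~Wake, \emph{Primitive elements for $p$-divisible groups}, arXiv:1510.02814.

\bibitem{La1} K.-W.~Lan, \emph{Compactifications of PEL-type Shimura varieties in ramified characteristics}, Forum Math. Sigma 4 (2016).

\bibitem{La2} K.-W.~Lan, \emph{Integral models of toroidal compactifications with projective cone decompositions}, Int. Math. Res. Not. (2017).

\bibitem{Laz} M.~Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France 83 (1955).

\bibitem{Liu} Q.~Liu, \emph{Algebraic Geometry and Arithmetic Curves}, Oxford Univ. Press, 2002.

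\bibitem{LL} Q.~Liu and D.~Lorenzini, \emph{Models of curves and finite covers}, Compositio Math. 118 (1999).

\bibitem{MP} K.~Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, arXiv:1211.1731.

\bibitem{Na} C.~Nakayama, \emph{Nearby cycles for log smooth families}, Compositio Math. 112 (1998).

\bibitem{Pa} G.~Pappas, \emph{Arithmetic models for Hilbert modular varieties}, Compositio Math. 98 (1995).

\bibitem{PR1} G.~Pappas and M.~Rapoport, \emph{Local models in the ramified case II. Splitting models}, Duke Math. J. 127 (2005).

\bibitem{PR2} G.~Pappas and M.~Rapoport, \emph{Toric schemes and integral models for Shimura varieties with $\Gamma_1(p)$-type level}, arXiv:2602.23245.

\bibitem{Ra} M.~Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compositio Math. 36 (1978).

\bibitem{Ray} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974).

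\bibitem{RX} D.~Reduzzi and L.~Xiao, \emph{Partial Hasse invariants on splitting models of Hilbert modular varieties}, arXiv:1405.6349.

\bibitem{Sa} T.~Saito, \emph{Log smooth extension of a family of curves and semi-stable reduction}, J. Algebraic Geom. 13 (2004), 287--321.

\bibitem{Ts} T.~Tsuji, \emph{Saturated morphisms of logarithmic schemes}, Tunisian J. Math. 1 (2019).

\bibitem{We} J.~Weinstein, \emph{Semistable models for modular curves of arbitrary level}, arXiv:1010.4241.

\end{thebibliography}

\end{document}
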